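\documentclass[11pt]{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{caption}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Linear-time Erasure List-decoding of Expander Codes\\ by Peeling and Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ron-Zewi, Wootters and Z\'emor proved that an expander code of length $nd$ can be list-decoded from about $\delta\delta_r nd$ erasures in time $n\cdot\poly(2^rd/\delta)$. Here the inner code has length $d$, relative distance $\delta$ and $r$'th generalized relative distance $\delta_r$. We give a short, self-contained proof of their theorem, with a milder expansion requirement and a smaller bound on the list.

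The decoder fills in symbols determined by local parity checks, and introduces a formal variable when it gets stuck. An averaging argument shows that each variable can be chosen so as to determine a constant fraction of all the symbols.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{expander code} $\cC(G,\cC_0)$ places one bit on each edge of a $d$-regular expander $G$, and requires the $d$ bits around every vertex to form a word of an inner code $\cC_0$. These codes are well known for their linear-time unique decoders \cite{SS96,Z01}. If $\cC_0$ has relative distance $\delta$, then the designed relative distance of $\cC(G,\cC_0)$ is about $\delta^2$. Ron-Zewi, Wootters and Z\'emor \cite{RWZ21} showed that erasures can be handled in linear time even past this point, provided that the decoder may output a list. The purpose of this paper is to give a simpler proof of their result.

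\paragraph{Erasure list-decoding.}
Let $\cC\subseteq\F_2^N$ be a linear code, and let $z\in(\F_2\cup\{\bot\})^N$ be a received word, where $\bot$ marks an erasure. The decoder must find
\[
\mathrm{List}_{\cC}(z):=\{c\in\cC \,:\, c_i=z_i \text{ for all } i \text{ with } z_i\neq\bot\}.
\]
This set is either empty or an affine subspace. Gaussian elimination finds it in polynomial time, so the challenge is to bound its dimension and to find it in linear time.

The dimension is governed by generalized distances \cite{Wei91,Gur03}. The \emph{support} of a subspace is the union of the supports of its vectors. The \emph{$r$'th generalized distance} of $\cC$ is the smallest support size of an $r$-dimensional subspace of $\cC$, divided by $N$. The case $r=1$ is the usual (relative) distance.

\paragraph{Our Results.}
We prove the following theorem. The graph terminology is recalled in Section~\ref{sec:prelim}.

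\begin{theorem}\label{thm:main}
Suppose that $\cC=\cC(G,\cC_0)$, where the linear code $\cC_0\subseteq\F_2^d$ has distance $\delta$ and $r$'th generalized distance $\delta_r$, and $G$ is the double cover of a $d$-regular $n$-vertex graph with expansion $\lambda$. Fix $0<\eps\le1$ such that
\begin{equation}\label{eq:hyp}
\frac{\lambda}{d}\le\min\left\{\frac{\eps^2\delta^2}{4},\ \frac{\eps\delta}{2^{r+1}}\right\},
\qquad\text{and put}\qquad s:=\frac{2^{2r+1}}{\eps^2\delta^2}.
\end{equation}
On every received word $z$ with at most $(1-\eps)\delta\delta_r dn$ erasures, the deterministic algorithm \textsc{PeelAndGuess} of Figure~\ref{fig:alg} halts in time $n\cdot\poly\big(\frac{2^rd}{\eps\delta}\big)$. If $\cL:=\mathrm{List}_{\cC}(z)$ is empty, it reports this. Otherwise it outputs $M\in\F_2^{nd\times a}$ and $\ell\in\F_2^{nd}$ with
\[
\cL=\{Mu+\ell \,:\, u\in\F_2^a\}\qquad\text{and}\qquad a=\dim(\cL)\le s.
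\]
\end{theorem}

The main theorem of \cite{RWZ21} has the same number of erasures and the same form of running time. It assumes $\lambda/d\le\eps^2\delta^2/2^{r+4}$ and concludes $a\le 2^{2r+7}/(\eps^4\delta^4)$. Since $\eps\delta\le1$, that assumption implies \eqref{eq:hyp}, and that conclusion follows from $a\le s$. (For $\eps>1$ there is nothing to prove.) Thus Theorem~\ref{thm:main} contains their theorem. Our proof uses only linear algebra and the Expander Mixing Lemma.

\subsection{Technical Overview}\label{sec:overview}

The decoder \emph{peels}: whenever a local parity check contains exactly one unknown edge, it solves for that edge. When this is impossible, it \emph{guesses} an edge, by labeling it with a new formal variable, and goes back to peeling. At the end, one linear system tells us which values of the variables give codewords. All that we need is a bound on the number of guesses.

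Consider a moment when peeling is stuck. A check with exactly two unknown edges ties those edges together, and these ties group the unknown edges into \emph{clusters}. One guess resolves a whole cluster, so we look for a large one. We find it by tracking average degree.

Because peeling is stuck, the unknown edges form a subgraph of minimum degree at least $\delta d$. After we delete the vertices of degree at least $\delta_r d$, the average degree is still at least $\eps\delta d/2$. Each remaining vertex meets at most $2^{r-1}$ clusters, so the remaining part of some cluster has average degree at least $\eps\delta d/2^r$. In an expander, a subgraph this dense holds a constant fraction of all the edges.

\subsection{Related Work}\label{sec:related}

\paragraph{Work on list-decoding expander codes.}
The closest work is \cite{RWZ21}, which builds on the list-recovery algorithm of Hemenway and Wootters \cite{HW18}. Our clusters are a parity-check version of the equivalence classes of edges in those papers. From \cite{RWZ21} we also take the degree threshold $\delta_r d$, the bound of $2^{r-1}$ classes per vertex, the use of expansion to show that dense classes are large, and the treatment of guesses as unknowns in a linear system.

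The proof in \cite{RWZ21} makes all of its guesses at once. It first runs an iterative pruning procedure, so that \emph{every} surviving class is large. It then bounds three sets of exceptional vertices, in order to show that a further round of local decoding brings the word within reach of a unique decoder. That decoder has its own convergence analysis, and the whole pipeline is then repeated with matrices in place of symbols.

Our contribution is the observation that it suffices to find \emph{one} large class, and only when peeling is stuck. In that situation the minimum degree comes for free and averaging produces the class. This removes the pruning, the accounting for the edges it discards, and the separate unique decoder.

Later papers list-decode expander codes from errors, using semidefinite programming \cite{JST23} or regularity lemmas \cite{ST25,JS25}. Their algorithms take polynomial or near-linear time, and their radii lie below the designed distance.

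\paragraph{Work on peeling with guesses.}
The decoding strategy itself is classical. Peeling appears in \cite{LMSS01}, and stopping sets in \cite{DPT02}. Peeling with symbolic guesses is known as inactivation decoding or Maxwell decoding \cite{BM04,MMU08,SL11}. Even the rule of guessing in a largest component of the two-unknown checks is used in the standard decoder for Raptor codes \cite{LSWS07}. We apply this rule with all the words of $\cC_0^\perp$ as checks, and prove a worst-case bound for it.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cluster} finds a large cluster, and Section~\ref{sec:alg} presents the algorithm and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Expander Graphs.}
Take a $d$-regular graph on $n$ vertices with adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Its \emph{expansion} is $\lambda=\max\{\lambda_2,|\lambda_n|\}$. Its \emph{double cover} $G=(L\cup R,E)$ has a left and a right copy of each vertex, and joins the left copy of $u$ to the right copy of $v$ whenever $u$ and $v$ are adjacent. Thus $|E|=dn$. We write $E(S,T)$ for the set of edges between $S\subseteq L$ and $T\subseteq R$.

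\begin{theorem}[Expander Mixing Lemma, see \cite{HLW06}]\label{thm:eml}
All sets $S\subseteq L$ and $T\subseteq R$ satisfy
\[
|E(S,T)|\le\frac dn|S||T|+\lambda\sqrt{|S||T|}.
\]
\end{theorem}

For $X\subseteq E$, let $X_v$ be the set of edges of $X$ at the vertex $v$, and let $V(X)$ be the set of endpoints of edges of $X$. The \emph{average degree} of a nonempty $X$ is $2|X|/|V(X)|$. The next lemma is the usual computation behind the distance of expander codes \cite{SS96,Z01}.

\begin{lemma}\label{lem:dense}
If a nonempty set $X\subseteq E$ has average degree at least $\theta d>0$, then
\[
|V(X)|\ge2(\theta-\lambda/d)\,n\qquad\text{and}\qquad |X|\ge\theta(\theta-\lambda/d)\,dn.
\]
\end{lemma}

\begin{proof}
Let $m=|V(X)|/2$. The two sides of $V(X)$ have sizes whose product is at most $m^2$, so Theorem~\ref{thm:eml} gives $\theta dm\le|X|\le dm^2/n+\lambda m$. Hence $m\ge(\theta-\lambda/d)n$, and both bounds follow.
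\end{proof}

\paragraph{Expander Codes.}
Order the edges at each vertex $v$, so that $\F_2^{E_v}$ is identified with $\F_2^d$. Then
\[
\cC(G,\cC_0):=\{c\in\F_2^E \,:\, c|_{E_v}\in\cC_0\text{ for all }v\in L\cup R\}.
\]
We identify sets of edges with their indicator vectors. A \emph{check at $v$} is any set $h\subseteq E_v$ that lies in the dual code $\cC_0^\perp$. Every codeword $c$ and every check $h$ satisfy $\sum_{e\in h}c_e=0$.

\section{Finding a large cluster}\label{sec:cluster}

From now on we work under the hypotheses of Theorem~\ref{thm:main}. The reader should think of $F$ below as the set of edges that are still unknown.

\begin{definition}[Stopping sets and clusters]
A set $F\subseteq E$ is a \emph{stopping set} if no check meets it in exactly one edge. Two distinct edges $e,f\in F$ are \emph{linked} if $h\cap F=\{e,f\}$ for some check $h$. The \emph{clusters} of $F$ are the connected components of $F$ under this relation.
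\end{definition}

\begin{lemma}\label{lem:cluster}
Every nonempty stopping set $F$ with $|F|\le(1-\eps)\delta\delta_r dn$ has a cluster with at least $dn/s$ edges.
\end{lemma}

We first record what the inner code says about a single vertex.

\begin{claim}\label{clm:local}
Let $F$ be a stopping set and let $v\in V(F)$. Then $|F_v|\ge\delta d$. If moreover $|F_v|<\delta_r d$, then $F_v$ meets at most $2^{r-1}$ clusters.
\end{claim}

\begin{proof}
Consider the subspace $P=\{h\cap F \,:\, h\text{ is a check at }v\}$ of $\F_2^{F_v}$. A vector is orthogonal to $P$ exactly when its extension by zeros lies in $\cC_0$. So the codimension $k$ of $P$ equals the dimension of the subcode of $\cC_0$ supported in $F_v$.

Since $P$ contains no singleton, $k\ge1$, and therefore $|F_v|\ge\delta d$. If $|F_v|<\delta_r d$, then $k\le r-1$, so $P$ has at most $2^{r-1}$ cosets. If distinct singletons $\{e\}$ and $\{f\}$ lie in the same coset, then $\{e,f\}\in P$, so $e$ and $f$ belong to the same cluster.
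\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Let $B$ be the set of vertices $v$ with $|F_v|\ge\delta_r d$, and let $W=V(F)\setminus B$. By the bound on $|F|$, each side of $G$ contains at most $(1-\eps)\delta n$ vertices of $B$. By Claim~\ref{clm:local} and Lemma~\ref{lem:dense}, $|V(F)|\ge2(\delta-\lambda/d)n$. Using \eqref{eq:hyp}, we get
\[
|W|\ge2(\eps\delta-\lambda/d)\,n\ge\eps\delta n.
\]

Next we delete $B$. Apply Theorem~\ref{thm:eml} to $(W\cap L,B\cap R)$ and to $(B\cap L,W\cap R)$, bounding each square root by $n$. The number of edges between $W$ and $B$ is then at most
\[
(1-\eps)\delta d|W|+2\lambda n\le(1-\eps/2)\,\delta d|W|,
\]
because $2\lambda n\le\eps^2\delta^2dn/2\le\eps\delta d|W|/2$. On the other hand, $\sum_{v\in W}|F_v|\ge\delta d|W|$. So the set $F'$ of edges of $F$ with both endpoints in $W$ satisfies $2|F'|\ge\eps\delta d|W|/2>0$.

Finally, let $X_1,X_2,\dots$ be the nonempty intersections of $F'$ with the clusters of $F$. By Claim~\ref{clm:local}, each vertex of $W$ lies in at most $2^{r-1}$ of the sets $V(X_i)\subseteq W$. Therefore
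\[
\sum_i2|X_i|\ \ge\ \frac{\eps\delta}{2}\,d\,|W|\ \ge\ \frac{\eps\delta}{2^r}\,d\sum_i|V(X_i)|,
\]
and some $X_i$ has average degree at least $\theta d$, where $\theta:=\eps\delta/2^r$. Since $\lambda/d\le\theta/2$ by \eqref{eq:hyp}, Lemma~\ref{lem:dense} gives $|X_i|\ge\theta^2dn/2=dn/s$.
\end{proof}

\section{The algorithm}\label{sec:alg}

The algorithm appears in Figure~\ref{fig:alg}. It labels each edge $e$ with an affine form $y_e$ over $\F_2$ in the variables $x_1,x_2,\dots$ introduced so far. It does not need to know $r$ or $\eps$. We prove Theorem~\ref{thm:main} by bounding the number of guesses, verifying the output, and bounding the running time.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{.92\textwidth}
\vspace{.2cm}
\textbf{Algorithm:} \textsc{PeelAndGuess}

\textbf{Inputs:} The graph $G$, the inner code $\cC_0$, and a word $z\in(\F_2\cup\{\bot\})^E$.

\textbf{Output:} A parametrization of $\cL=\mathrm{List}_{\cC}(z)$, or a report that $\cL$ is empty.

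\medskip
\textbf{Initialize:} $F\gets\{e \,:\, z_e=\bot\}$, \ $t\gets0$, \ and $y_e\gets z_e$ for all $e\notin F$.

\begin{enumerate}
\item While $F\ne\emptyset$:
\begin{enumerate}
\item \emph{(Peel.)} If $h\cap F=\{e\}$ for some check $h$ and edge $e$, set $y_e\gets\sum_{f\in h\setminus\{e\}}y_f$.
\item \emph{(Guess.)} Otherwise, pick an edge $e$ in a largest cluster of $F$. Increase $t$ by one, and set $e_t\gets e$ and $y_e\gets x_t$.
\item Remove $e$ from $F$.
\end{enumerate}
\item Solve the linear system ``$y(x)|_{E_v}\in\cC_0$ for all $v$'' in the unknowns $x\in\F_2^t$. If there is no solution, report that $\cL$ is empty. Otherwise parametrize the solutions bijectively by an affine map $u\mapsto x(u)$ on $\F_2^a$, and return $M,\ell$ with $Mu+\ell=y(x(u))$.
\end{enumerate}
\vspace{.05cm}
\end{minipage}}
\caption{\textsc{PeelAndGuess}. Here $y(x)\in\F_2^E$ is the vector of all labels, evaluated at $x$.}
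\label{fig:alg}
\end{figure}

\subsection{Counting the guesses}

Let $F$ be the set of unlabeled edges just before a guess, and let $X$ be the chosen cluster. Then $F$ is a nonempty stopping set of erased edges, so $|X|\ge dn/s$ by Lemma~\ref{lem:cluster}.

Let $F^*\subseteq F$ be the set of unlabeled edges just before the next guess, or $F^*=\emptyset$ if there is no next guess. Then $F^*$ is a stopping set too. If $e$ and $f$ are linked in $F$ and $e\notin F^*$, then $f\notin F^*$, since otherwise the check linking them would meet $F^*$ in $f$ alone. The guessed edge is not in $F^*$ and $X$ is connected, so no edge of $X$ is in $F^*$.

Hence the clusters chosen by different guesses are disjoint. As $|E|=dn$, we conclude that $t\le s$.

\subsection{Recovering the list}

Let $c\in\cL$, and put $x=(c_{e_1},\dots,c_{e_t})$. Then $y_e(x)=c_e$ for every edge $e$, by induction on the order of labeling. Indeed, this is immediate for unerased and guessed edges, and for a peeled edge it follows from $\sum_{f\in h}c_f=0$. So $c=y(x)$, and $x$ solves the system in Step~2. Conversely, if $x$ solves that system, then $y(x)$ is a codeword which agrees with $z$ on the unerased edges, so $y(x)\in\cL$.

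The affine map $x\mapsto y(x)$ is injective, because $y_{e_i}(x)=x_i$. It is therefore a bijection from the solution set onto $\cL$. Thus the output is correct, and a nonempty list has $\dim(\cL)=a\le t\le s$.

\subsection{Running time}

As usual, operations on vertex and edge indices have unit cost. Finding a check at $v$ with a prescribed intersection with $F$, or deciding that there is none, is a linear system of size $O(d)$. So all the peeling steps and links available at $v$ can be found in time $\poly(d)$.

We keep a queue of vertices, initially containing all of them. We repeatedly remove a vertex and perform a peeling step there if possible. Whenever an edge leaves $F$, we append both of its endpoints. Every vertex where peeling is possible is then in the queue, and we guess only when the queue is empty. There are at most $2n+2dn$ insertions in total, and a label has at most $s+1$ coefficients, so peeling takes total time $n\cdot\poly(d,s)$.

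Each of the at most $s$ guesses takes time $n\cdot\poly(d)$, to list the links and find the clusters by breadth-first search. Using a basis of $\cC_0^\perp$ at each vertex, the system in Step~2 has at most $2dn$ equations in at most $s$ unknowns. Forming it, solving it by Gaussian elimination, and computing $M$ and $\ell$ take time $n\cdot\poly(d,s)$. The total is $n\cdot\poly(d,s)=n\cdot\poly\big(\frac{2^rd}{\eps\delta}\big)$, which completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
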